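# An elementary proof of Barvinok's bound for the number of vertices of a polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok proved that a polytope in $\mathbb R^n$ has exponentially many vertices if it contains the intersection of $O(n)$ origin-symmetric slabs of width at least 2 and lies in a ball of radius $O(\sqrt n)$. We prove this theorem by applying the second derivative test to one explicit function. The proof is self-contained and needs neither probability nor volume estimates. It gives a larger exponent than the original proof, in closed form and in every dimension.

## 1. Introduction and main results

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the usual scalar product and norm in $\mathbb R^n$, where $n\ge 1$. For a finite set $A\subset\mathbb R^n$, we write $|A|$ for its size, $\operatorname{conv}A$ for its convex hull, and $cA$ for the set $\{ca:\ a\in A\}$. Sets of the form $\operatorname{conv}A$ are *polytopes*, and their extreme points are *vertices*.

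The purpose of this paper is to give a simpler proof of the main theorem of Barvinok [Ba13], which we state with an explicit exponent.

**(1.1) Theorem.** *Let $\alpha,\beta\ge1$, let $u_1,\dots,u_m\in\mathbb R^n$ be vectors of length at most $1$, where $m\le\alpha n$, and let*
$$K=\bigl\{x\in\mathbb R^n:\ |\langle x,u_i\rangle|\le 1\ \text{ for }\ i=1,\dots,m\bigr\}.$$
*If a polytope $P$ satisfies*
$$K\ \subset\ P\ \subset\ \bigl\{x\in\mathbb R^n:\ \|x\|\le\beta\sqrt n\bigr\},$$
*then for every $0<\epsilon<1$ the number of its vertices is at least $e^{\gamma n}$, where*
$$\gamma=\frac{(1-\epsilon)^2}{4\beta^2\ln(2\alpha/\epsilon)}.\tag{1.1.1}$$
*In particular, one can take $\gamma=\dfrac1{16\beta^2\ln(4\alpha)}$.*

For comparison, the exponent obtained in [Ba13], for sufficiently large $n$, is
$$\gamma'=\frac{(1-\epsilon)^2}{2\beta^2\rho^2}\left(1-e^{-\rho^2/2}\right)+\alpha\ln\left(1-e^{-\rho^2/2}\right),$$
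where $\rho>0$ must satisfy $\gamma'>0$ and $\alpha\ln(1-e^{-\rho^2/2})>-\epsilon^2/4$. Since $\ln(1-q)\le-q$, the last condition forces $\rho^2>2\ln(4\alpha/\epsilon^2)>2\ln(2\alpha/\epsilon)$. Hence
$$\gamma'<\frac{(1-\epsilon)^2}{2\beta^2\rho^2}<\gamma$$
for every admissible choice of the parameters.

As in [Ba13], the theorem applies to *centrally symmetric* polytopes, those with $P=-P$.

**(1.2) Corollary.** *If an $n$-dimensional centrally symmetric polytope has $v$ vertices and $f$ facets, then*
$$\ln v\cdot\ln\frac{2f}{n}\ \ge\ \frac n{16}.$$
*In particular, $f=O(n)$ implies $v=2^{\Omega(n)}$.*

The classical inequality of Figiel, Lindenstrauss and Milman [F+77] for such polytopes reads
$$\ln v\cdot\ln f\ \ge\ cn,\tag{1.2.1}$$
with an absolute constant $c>0$. Milo [Mi25] found a very short proof of (1.2.1), and Frick, Hosseini, Myzelev, Narnapatti and Vasileuski [F+26] proved a topological generalization. For $f=O(n)$, however, (1.2.1) gives only $v=2^{\Omega(n/\ln n)}$. The difficulty in Theorem 1.1 lies in removing this logarithm.

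In [Ba13] it is removed by Šidák's correlation inequality [Ši67], which shows that a Gaussian vector lies in a constant dilate of $K$ with at least a certain exponentially small probability. That probability is then compared with two other exponentially small quantities, which come from a large deviation bound for the Gaussian norm and from a tail bound summed over the vertices. Rudelson observed, as reported in [Ba13], that one can use Gluskin's volume estimates [Gl88] instead. Our proof needs none of these results. It uses only that a continuous function on a compact set attains its maximum, and that a smooth function of one variable has non-positive second derivative at an interior local maximum.

Section 2 contains the proofs of both statements.

The plan for Theorem 1.1 is the following. From a multiple of $\|x\|^2$ we subtract two soft maxima, one over the vertices of $P$ and one over the vectors $\pm u_i$, and we maximize the result on $K$. Comparing the maximum with the value at the origin shows that at most $\epsilon n$ of the inequalities defining $K$ are tight at the maximum point. This leaves at least $(1-\epsilon)n$ orthogonal directions in which the second derivative test applies. The sum of the resulting inequalities is the theorem.

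The ingredients have precedents. Moving orthogonally to the few tight constraints is the mechanism of the discrepancy algorithm of Lovett and Meka [LM15]. Deterministic versions, which control a smoothed maximum to second order while $\|x\|^2$ grows, are due to Levy, Ramadas and Rothvoss [L+17] and to Pesenti and Vladu [PV23].

Two recent arguments are the closest to ours. In [F+26], a trace estimate for the Hessian of a soft maximum plus an entropy is combined with Morse theory. This gives $n\le4\ln v\ln f+1$, with the same factor 4 as in (1.1.1). Friedland [Fr26, Section 3.3], working on spectral sparsification, minimizes a barrier minus a squared norm over a section of the cube. He then uses second-order optimality to bound the dimension of the face containing the minimum point. Our contribution is the function (2.2.1) and the observation that its maximum point proves Theorem 1.1.

## 2. Proofs of Theorem 1.1 and of Corollary 1.2

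For a non-empty finite set $A\subset\mathbb R^n$, define the *soft maximum*
$$S_A(x)=\ln\left(\frac1{|A|}\sum_{a\in A}e^{\langle a,x\rangle}\right)\quad\text{for}\quad x\in\mathbb R^n.$$
This function is smooth and $S_A(0)=0$. We write $\partial_w^2$ for the second derivative in the direction $w$. We need two standard properties of $S_A$.

**(2.1) Lemma.** *Let $x\in\mathbb R^n$.*

1. *For every $y\in\operatorname{conv}A$ we have $\langle y,x\rangle\le S_A(x)+\ln|A|$.*
2. *For any orthonormal vectors $w_1,\dots,w_d$ we have*
$$\sum_{j=1}^d\partial^2_{w_j}S_A(x)\ \le\ \max_{a\in A}\|a\|^2.$$

*Proof.* Part (1) holds because $\langle y,x\rangle\le\max_{a}\langle a,x\rangle\le\ln\sum_{a}e^{\langle a,x\rangle}$.

For Part (2), let $p_a=e^{\langle a,x\rangle}\big/\sum_{b\in A}e^{\langle b,x\rangle}$. These numbers are positive and sum to 1. Differentiating twice, we get
$$\partial_w^2S_A(x)=\sum_{a\in A}p_a\langle a,w\rangle^2-\Bigl(\sum_{a\in A}p_a\langle a,w\rangle\Bigr)^2\ \le\ \sum_{a\in A}p_a\langle a,w\rangle^2.$$
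Now sum over $w=w_1,\dots,w_d$ and use $\sum_j\langle a,w_j\rangle^2\le\|a\|^2$. $\square$

### (2.2) Proof of Theorem 1.1

Let $V$ be the vertex set of $P$ and let $U=\{\pm u_1,\dots,\pm u_m\}$. Then $|U|\le2\alpha n$, and $K$ is defined by the inequalities $\langle u,x\rangle\le1$ for $u\in U$. The set $K$ is closed, lies in $P$ and contains the unit ball, so $K$ is compact and $|V|\ge2$. Define positive numbers
$$t=\frac{1-\epsilon}{\beta^2},\qquad h=\ln\frac{2\alpha}\epsilon,$$
and let $z$ be a point at which the function
$$F(x)=t\|x\|^2-S_{tV}(x)-\frac{\ln|V|}{h}\,S_{2hU}(x)\tag{2.2.1}$$
attains its maximum on $K$. Call $u\in U$ *tight* if $\langle u,z\rangle=1$.

First we count the tight vectors. Since $z\in P$, we have $tz\in\operatorname{conv}(tV)$, and Part (1) of Lemma 2.1 gives $t\|z\|^2-S_{tV}(z)\le\ln|V|$. Hence
$$0=F(0)\ \le\ F(z)\ \le\ \ln|V|-\frac{\ln|V|}{h}\,S_{2hU}(z).$$
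Thus $S_{2hU}(z)\le h$, that is,
$$\sum_{u\in U}e^{2h\langle u,z\rangle}\ \le\ |U|\,e^{h}.$$
Each tight vector contributes $e^{2h}$ to this sum, so there are at most $|U|e^{-h}\le\epsilon n$ of them.

We can therefore choose orthonormal vectors $w_1,\dots,w_d$, with $d\ge(1-\epsilon)n$, that are orthogonal to all tight vectors. For all real $s$ close enough to $0$, the point $z+sw_j$ lies in $K$, because the tight inequalities remain equalities and the others remain strict. Hence $\partial^2_{w_j}F(z)\le0$ for each $j$.

We sum these $d$ inequalities. The term $t\|x\|^2$ contributes $2td$. The vectors of $tV$ have length at most $t\beta\sqrt n$ and those of $2hU$ have length at most $2h$, so Part (2) of Lemma 2.1 yields
$$2td\ \le\ t^2\beta^2n+\frac{\ln|V|}h\cdot4h^2.$$
Consequently,
$$4h\ln|V|\ \ge\ \bigl(2t(1-\epsilon)-t^2\beta^2\bigr)n=\frac{(1-\epsilon)^2}{\beta^2}\,n,$$
which is the inequality $\ln|V|\ge\gamma n$ with $\gamma$ given by (1.1.1). The last assertion of the theorem is the case $\epsilon=1/2$. $\square$

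### (2.3) Proof of Corollary 1.2

We follow the deduction in [Ba13]. John's theorem [Jo48] states that every centrally symmetric convex body in $\mathbb R^n$ has an invertible linear image that contains the unit ball $B$ and is contained in $\sqrt n\,B$. Such a map preserves $v$ and $f$, so we may assume that our polytope satisfies $B\subset P\subset\sqrt n\,B$.

The facets of $P$ come in $m=f/2$ opposite pairs, so
$$P=\bigl\{x:\ |\langle x,u_i\rangle|\le1\ \text{ for }\ i=1,\dots,m\bigr\}$$
for some vectors $u_i$. We have $\|u_i\|\le1$ because $B\subset P$, and $m\ge n$ because $P$ is bounded. Theorem 1.1 with $K=P$, $\alpha=f/(2n)$, $\beta=1$ and $\epsilon=1/2$ gives the result. $\square$
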